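\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ber}{Ber}

\title{Perfect sampling from rapid mixing\\ without computing the stationary distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of G\"obel, Liu, Manurangsi and Pappik that a Markov chain with mixing time $T$ yields a perfect sampler for its stationary distribution $\pi$ in expected time $O\big(T\ln\frac{|\Omega|}{\pi_*}\big)$, and that for reversible chains $T$ may be replaced by the inverse of the absolute spectral gap. Their proof compares a long run of the chain with $\pi$, so their sampler has to compute $\pi$. We compare two long runs with each other. The sampler is then the classical multigamma coupler, its correctness follows from the equation $\pi P=\pi$, and one contraction argument gives both running times.

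As a by-product, we remove one of the two computational assumptions of the theorem. The same bounds hold when the chain can only be simulated and its transition probabilities are unknown.
\end{abstract}

\section{Introduction}

A perfect sampler for a distribution $\pi$ is a randomized algorithm that halts almost surely and whose output has law exactly $\pi$. Typical targets, such as a uniformly random proper coloring of a graph, live on exponentially large sets, and often the only handle on them is a Markov chain that converges to them. Running the chain for a fixed number of steps leaves a bias. This bias is small if the chain mixes rapidly, but in general it is not zero.

The classical ways of removing the bias need more than rapid mixing to be efficient. The reduction of Jerrum, Valiant and Vazirani~\cite{JVV86} uses deterministic approximate counting. Coupling from the past, due to Propp and Wilson~\cite{PW96}, uses a coupling whose coalescence can be detected quickly. There are also algorithms that work for every irreducible chain~\cite{LW95,PW98}, but they visit all of its states.

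G\"obel, Liu, Manurangsi and Pappik~\cite{GLMP24} proved that rapid mixing is enough. They write $\pi$ as a mixture of the law of a long run and a remainder of tiny weight. To sample the remainder they compute the law of the run by matrix powers, compute $\pi$ by Gaussian elimination, and subtract. This is slow, but it happens too rarely to affect the expected running time. Related decompositions underlie the samplers for spin systems of Anand and Jerrum~\cite{AJ22} and of Liu, Wang, Yin and Zhou~\cite{LWYZ26}. For general chains, the proof in~\cite{GLMP24} is the simplest that we know of. Our starting point is the following question.
\begin{quote}
Can every rapidly mixing chain be turned into an equally fast perfect sampler that never computes $\pi$?
\end{quote}

A natural tool comes from the statistics literature. When all rows of a transition matrix share a common part, the \emph{multigamma coupler} of Murdoch and Green~\cite{MG98} draws a state from the common part and then makes a geometric number of moves with what is left of the matrix. The corresponding series for $\pi$ is due to Breyer and Roberts~\cite{BR01}; see also Hobert and Robert~\cite[Section~2]{HR04}. The usual obstacle is to find a common part that has large mass and is easy to sample. For instance, Lee, Doucet and {\L}atuszy\'nski~\cite{LDL14} use a single state, whose mass is exponentially small in examples such as colorings.

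\subsection{Our contributions}

We observe that for a suitable power $P^t$ of a rapidly mixing chain, \emph{one of the rows} can serve as the common part. It is sampled by running the chain, and it accounts for all but a tiny fraction of every other row.

We work under the two assumptions of~\cite{GLMP24}.
\begin{itemize}
\item[(A1)] One step of the chain from a given state can be simulated in constant time.
\item[(A2)] The transition matrix can be written down in time $O(|\Omega|^4)$, where $\Omega$ is the state space.
\end{itemize}

\begin{theorem}[Main theorem, {\cite[Theorem~1]{GLMP24}}]\label{thm:main}
Let $P$ be a Markov chain on a finite set $\Omega$ that satisfies \textup{(A1)} and \textup{(A2)}. Let $\pi$ be a stationary distribution, and let $\pi_*$ be its smallest nonzero value.
\begin{itemize}
\item[\textup{(a)}] If $P^T(x,\cdot)$ is within total variation distance $1/4$ of $\pi$ for every $x$, then $\pi$ has a perfect sampler with expected running time $O\big(T\ln\frac{|\Omega|}{\pi_*}\big)$.
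\item[\textup{(b)}] If $P$ is reversible with absolute spectral gap $\gamma_*>0$, then $\pi$ has a perfect sampler with expected running time $O\big(\frac{1}{\gamma_*}\ln\frac{|\Omega|}{\pi_*}\big)$.
\end{itemize}
\end{theorem}

The original proof is not long, so we say exactly what is saved.
\begin{itemize}
\item \textbf{The oracle for the target disappears.} The proof in~\cite{GLMP24} passes through a reduction with two exponential time oracles, one for the law of the run and one for $\pi$. Our sampler only needs rows of $P^t$, and solves no linear system.
\item \textbf{One estimate replaces the theory of uniform mixing times.} In~\cite{GLMP24}, part~(a) rests on the submultiplicativity of $\ell_1$ mixing and a comparison of $\ell_1$ with $\ell_\infty$. Part~(b) rests on a decay bound in $\ell_2$ and an identity relating $\ell_2$ mixing to $\ell_\infty$ mixing. We replace these four statements by one argument, applied to the indicator of a single state. The only outside fact it uses is the spectral theorem.
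\end{itemize}
We keep from~\cite{GLMP24} the idea of paying for brute force by making it rare. The form of the sampler is that of~\cite{MG98}, and contraction on functions of mean zero is a textbook technique (see~\cite{LP17}). Our contribution is the choice of the common part, which lets these pieces fit together directly.

\subsubsection*{An application}

Our sampler subtracts one row of $P^t$ from another, and both rows can be sampled by running the chain. This makes it possible to carry out the subtraction with samples alone, which gives a stronger theorem that to our knowledge is new.

\begin{theorem}\label{thm:blackbox}
Theorem~\ref{thm:main} remains true without \textup{(A2)}. The sampler accesses the chain only by simulating steps and testing states for equality, and it stores a constant number of states and integer counters.
\end{theorem}

The proof of Theorem~\ref{thm:main} does not depend on this application.

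\subsection{Research directions}

The general reductions of~\cite{GLMP24} also cover approximate samplers that are not Markov chains, which is how that paper treats perfect matchings. Our argument uses stationarity and does not replace those reductions. It would be interesting to know whether they have a version that, like Theorem~\ref{thm:blackbox}, uses samples alone. Continuous state spaces are another direction. The series for $\pi$ remains valid there, but neither writing down a row nor waiting for a given state is possible.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the conventions. Section~\ref{sec:sampler} gives a perfect sampler when the rows of $P^t$ nearly agree. Section~\ref{sec:mixing} shows that rapid mixing makes them nearly agree, which completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:blackbox} proves Theorem~\ref{thm:blackbox}.

\section{Preliminaries}\label{sec:prelim}

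Assume $|\Omega|\ge2$ and let $S=\supp(\pi)$. The chain never leaves $S$, because $\pi(y)\ge\pi(x)P(x,y)$. In the analysis we therefore index all vectors and matrices by $S$. Total variation distance is half the $\ell_1$ distance. As in~\cite{GLMP24}, the absolute spectral gap is defined for irreducible chains, as the minimum of $1-|\lambda|$ over the eigenvalues $\lambda\ne1$.

Our model of computation is the one implicit in~\cite{GLMP24}. Arithmetic operations, comparisons and flips of a coin with a computed bias have unit cost. The sampler knows the parameters in its running time bound, and it is given a starting state $x_0\in S$. For an irreducible chain, any state will do.

For an integer $t\ge1$ and a number $0<\eps\le1/2$, write
\[
Q=P^t,\qquad \nu=Q(x_0,\cdot),\qquad R(x,y)=\frac{Q(x,y)-(1-\eps)\,\nu(y)}{\eps}.
\]
We will choose $t$ so that
\begin{equation}\label{eq:rows}
Q(x,y)\ \ge\ (1-\eps)\,\nu(y)\qquad\text{for all }x,y\in S.
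\end{equation}
The rows of $R$ always sum to one, and~\eqref{eq:rows} says that its entries are nonnegative. The next statement is thus immediate from the definition of $R$.

\begin{observation}
If \eqref{eq:rows} holds, then $R$ is a transition matrix, and every distribution $\mu$ on $S$ satisfies
\begin{equation}\label{eq:split}
\mu Q=(1-\eps)\,\nu+\eps\,\mu R.
\end{equation}
\end{observation}

\section{Perfect sampling from nearly equal rows}\label{sec:sampler}

Algorithm~\ref{alg:row} is the multigamma coupler for $Q$ with common part $(1-\eps)\nu$. With probability $1-\eps$, it just runs the chain and returns the final state.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{RowSampler}}\label{alg:row}
Run the chain for $t$ steps from $x_0$, and let $x$ be the final state\;
\While{a fresh $\Ber(\eps)$ coin shows $1$}{
Compute the row $R(x,\cdot)$, and replace $x$ by a sample from it\;
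}
\Return $x$\;
\end{algorithm}

\begin{theorem}\label{thm:sampler}
If \eqref{eq:rows} holds, then \textsc{RowSampler} has output law $\pi$. Its expected running time is $O\big(t+\eps\,(|\Omega|^4+t|\Omega|^2)\big)$.
\end{theorem}

\begin{proof}
Since $\pi Q=\pi$, equation~\eqref{eq:split} gives $\pi=(1-\eps)\nu+\eps\pi R$. Substitute this identity into itself repeatedly. The remainder $\eps^m\pi R^m$ has mass $\eps^m\to0$, so
\begin{equation}\label{eq:series}
\pi=\sum_{k\ge0}(1-\eps)\,\eps^k\,\nu R^k.
\end{equation}
The right-hand side is the output law: the loop makes exactly $k$ passes with probability $(1-\eps)\eps^k$, and in that case the output has law $\nu R^k$.

The first line takes time $O(t)$. A pass of the loop writes down $P$, finds $Q(x,\cdot)$ and $Q(x_0,\cdot)$ with $t$ vector--matrix products each, and samples from a list of $|\Omega|$ probabilities. This takes time $O(|\Omega|^4+t|\Omega|^2)$. The expected number of passes is $\eps/(1-\eps)\le2\eps$.
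\end{proof}

\section{Nearly equal rows from rapid mixing}\label{sec:mixing}

Let $\tau=T$ in case~(a) of Theorem~\ref{thm:main}, and let $\tau=\lceil1/\gamma_*\rceil\le2/\gamma_*$ in case~(b). All we need from either hypothesis is that $\tau$ steps halve the norm of a function of mean zero.

\begin{proposition}\label{prop:rows}
Condition \eqref{eq:rows} holds for $t=s\tau$, where $s=\big\lceil\log_2\frac{2}{\eps\pi_*^2}\big\rceil$.
\end{proposition}

\begin{proof}
For $f\colon S\to\mathbb R$, let $\norm f$ be $\max_x|f(x)|$ in case~(a) and $\big(\sum_x\pi(x)f(x)^2\big)^{1/2}$ in case~(b). In both cases $\pi_*\max_x|f(x)|\le\norm f\le\max_x|f(x)|$.

If $f$ has mean zero under $\pi$, then so does $P^\tau f$, and $\norm{P^\tau f}\le\frac12\norm f$. In case~(a), this is because
\[
\abs{P^Tf(x)}=\Big|\sum_z\big(P^T(x,z)-\pi(z)\big)f(z)\Big|\le2\cdot\tfrac14\cdot\norm f.
\]
In case~(b), it is because $P$ is self-adjoint in $\ell_2(\pi)$, its eigenvalues on functions of mean zero have modulus at most $1-\gamma_*$, and $(1-\gamma_*)^\tau\le1/e$.

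Apply this $s$ times, starting from $f=\mathbf 1_y-\pi(y)$, which has mean zero and norm at most $1$. For all $x,y\in S$ we get
\[
\abs{Q(x,y)-\pi(y)}=\abs{Qf(x)}\le\frac{2^{-s}}{\pi_*}\le\frac\eps2\,\pi(y).
\]
Hence $Q(x,y)/Q(x_0,y)\ge(1-\eps/2)/(1+\eps/2)\ge1-\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eps=|\Omega|^{-4}$, and take $t$ from Proposition~\ref{prop:rows}. By Theorem~\ref{thm:sampler}, \textsc{RowSampler} is a perfect sampler for $\pi$ with expected running time $O(t)=O\big(\tau\ln\frac{|\Omega|}{\pi_*}\big)$.
\end{proof}

The loop is skipped with probability $1-|\Omega|^{-4}$, so the same time bound also holds with that probability, as it does in~\cite{GLMP24}.

\section{Perfect sampling without the transition matrix}\label{sec:blackbox}

We now turn to Theorem~\ref{thm:blackbox}. We will make the moves of $R$ by rejection sampling, with an acceptance coin built from simulations of the chain. Constructions of new coins from coins of unknown bias are called Bernoulli factories. They were combined with the multigamma coupler in~\cite{LDL14}, and a factory for division is used to sample a remainder distribution in~\cite{LWYZ26}.

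The difficulty is that a move of $R$ takes $1/\eps$ rejection trials on average, which cancels the gain from making it with probability $\eps$. We first show that the initial terms of~\eqref{eq:series} can be traded for plain runs of the chain. Moves of $R$ are then needed only with probability $\eps^m$, for an $m$ of our choice.

\subsection{Postponing the expensive moves}

\begin{proposition}\label{prop:postpone}
If \eqref{eq:rows} holds, then for every integer $m\ge0$,
\[
\pi=\sum_{k=0}^{m-1}(1-\eps)\,\eps^k\,\nu Q^{m-1-k}+\sum_{k\ge m}(1-\eps)\,\eps^k\,\nu R^k.
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:series}, the second sum equals $\eps^m\pi R^m$, so the identity holds for $m=0$. Assume it for $m$, and multiply on the right by $Q$. The left-hand side is unchanged, and each exponent of $Q$ in the first sum grows by one. By~\eqref{eq:split} with $\mu=\pi R^m$, the second sum becomes $(1-\eps)\eps^m\nu+\eps^{m+1}\pi R^{m+1}$. This is the identity for $m+1$.
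\end{proof}

\subsection{A coin for a ratio and a perfect sampler}

Factories for ratios are known from the work of Nacu and Peres~\cite{NP05}. We include an explicit one to keep the proof self-contained. It runs a random walk, as does Huber's linear factory~\cite{Hub16}, and it uses a ratio of path counts as an unbiased estimator, an idea of Girshick, Mosteller and Savage~\cite{GMS46}.

\begin{proposition}\label{prop:coin}
Let $j\ge1$ be an integer. Given two coins with unknown success probabilities $a<b$, one can simulate a coin with success probability $\frac{j}{j+2}\cdot\frac ab$, using at most $\frac{2j}{b-a}$ flips in expectation.
\end{proposition}

\begin{proof}
Start a counter at $j$. In each round, pick one of the two coins uniformly and flip it. A success of the $a$-coin raises the counter by one, and a success of the $b$-coin lowers it by one. When the counter reaches zero, stop and report success with probability $U/(U+j+1)$, where $U$ is the number of raises.

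Let $N$ be the number of rounds. The counter is nonnegative and has drift $-(b-a)/2$ per round until it stops, so $0\le j-\frac{b-a}{2}\,\mathbb E[\min(N,r)]$ for every $r$. Hence $\mathbb E[N]\le2j/(b-a)$, and the procedure halts almost surely.

If idle rounds are ignored, the counter is a random walk that goes up with probability $u=a/(a+b)$ and down with probability $d=b/(a+b)$. The ballot theorem~\cite[Section~III.1]{Fel68} says that, among the $\binom{2k+j}{k}$ paths from $j$ to $0$ with $k$ up-steps and $k+j$ down-steps, a fraction $j/(2k+j)$ stay positive until the last step. So $U=k$ with probability
\[
w_j(k)=\frac{j}{2k+j}\binom{2k+j}{k}u^kd^{\,k+j},
\]
and $\sum_{k\ge0}w_j(k)=1$ for every $j\ge1$. Since $\frac{k}{k+j+1}\binom{2k+j}{k}=\binom{2k+j}{k-1}$, the probability of success is
\[
\sum_{k\ge1}\frac{k}{k+j+1}\,w_j(k)=\frac{j}{j+2}\cdot\frac ud\,\sum_{k\ge1}w_{j+2}(k-1)=\frac{j}{j+2}\cdot\frac ab.\qedhere
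\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blackbox}]
Let $n=|\Omega|$ and $\eps=1/n$. Proposition~\ref{prop:rows}, applied with $\eps/4$ in place of $\eps$, gives $t=O\big(\tau\ln\frac{n}{\pi_*}\big)$ such that $Q(x,y)\ge(1-\eps/4)\nu(y)$ for all $x,y\in S$. In particular~\eqref{eq:rows} holds. The matrix $R$ is defined with $\eps$, as before.

We first show how to make a move of $R$ from $x\in S$. A \emph{trial} draws $y\sim Q(x,\cdot)$ and considers the probabilities
\[
a=(1-\eps/2)\,\nu(y),\qquad b=Q(x,y)>0.
\]
To flip a $b$-coin, run the chain for $t$ steps from $x$ and test whether it ends at $y$. To flip an $a$-coin, do the same from $x_0$, and discard a success with probability $\eps/2$. Each flip takes time $O(t)$. We have
\[
a\le(1-\eps/4)^2\,\nu(y)\le(1-\eps/4)\,b,
\]
so $b-a\ge b/(4n)$. Take $j=4n-4$, for which $\frac{j}{j+2}(1-\eps/2)=1-\eps$. Proposition~\ref{prop:coin} gives a coin with success probability $(1-\eps)\nu(y)/Q(x,y)$, at an expected cost of at most $32n^2/Q(x,y)$ flips. The trial accepts $y$ if this coin \emph{fails}.

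A trial draws and accepts $y$ with probability $Q(x,y)-(1-\eps)\nu(y)=\eps R(x,y)$. In a sequence of independent trials, the first accepted state therefore has law $R(x,\cdot)$, and the expected number of trials is $1/\eps=n$. Averaging over $y\sim Q(x,\cdot)$, a trial uses at most $32n^3$ flips in expectation. Whether a trial takes place depends only on earlier trials, so a move of $R$ takes expected time $O(n^4t)$, uniformly in $x$.

The sampler now draws $K\ge0$ with $\Pr[K=k]=(1-\eps)\eps^k$. If $K<4$, it runs the chain for $(4-K)t$ steps from $x_0$. Otherwise it runs the chain for $t$ steps from $x_0$ and then makes $K$ moves of $R$. In both cases it returns the final state, which has law $\pi$ by Proposition~\ref{prop:postpone} with $m=4$. The expected number of moves of $R$ is
\[
\sum_{k\ge4}k\,(1-\eps)\,\eps^k=\eps^4\Big(4+\frac{\eps}{1-\eps}\Big)\le\frac{5}{n^4},
\]
so the expected running time is $O(t)$. Besides a constant number of counters, the sampler stores only $x_0$, $x$, $y$ and the current state of one run.
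\end{proof}

\end{document}
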